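\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bN}{\mathbf N}
\newcommand{\bB}{\mathbf B}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Pattern groups and the fake degree conjecture]{Representations of pattern groups over finite fields and the fake degree conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional associative nilpotent algebra over $\bF_q$. The fake degree conjecture predicts that the character degrees of the group $1+A$ are the square roots of the sizes of its coadjoint orbits. We prove that for every $q$ it fails for a pattern group, and even for an intersection of two conjugates of the unitriangular group $U_n(q)$. It follows that for all large $n$ no bijection between the coadjoint orbits and the irreducible characters of $U_n(q)$ respects both degrees and restriction to abelian normal subgroups. We also show that in characteristic $p$ the conjecture holds whenever $A^{2p}=0$, and that the exponent $2p$ is best possible.
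\end{abstract}

\maketitle

\section{Introduction}

Let $F=\bF_q$ be a finite field of characteristic $p$, and fix a nontrivial character $\psi:(F,+)\to\mathbb C^\times$. By an \emph{algebra} we mean a finite dimensional associative nilpotent $F$-algebra. If $A$ is an algebra, the group $1+A$ acts on $A$ by conjugation, and hence on the dual space $A^*$. The orbits in $A^*$ are called \emph{coadjoint orbits}. There are as many of them as there are irreducible characters of $1+A$.

The orbit method suggests that an orbit $\cO$ should correspond to a character of degree $|\cO|^{1/2}$. We call $A$ \emph{good} if the numbers $|\cO|^{1/2}$ coincide, with multiplicities, with the degrees of the irreducible characters of $1+A$. The \emph{fake degree conjecture}, due to I.M.~Isaacs, asserted that every algebra is good.

The motivating example is the algebra $\fn_n$ of strictly upper-triangular matrices, for which $1+\fn_n=U_n(q)$. More generally, a subalgebra of $\fn_n$ spanned by matrix units is called a \emph{pattern algebra}, and the corresponding group a \emph{pattern group} (see \cite{Isa07}).

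The conjecture holds when $A^p=0$, and for $\fn_n$ when $n<2p$; see \cite{Kaz,San}. It was disproved by A.~Jaikin-Zapirain \cite{Jai}. Counterexamples for all $q$ were given in \cite{GJJ}: they are augmentation ideals of $p$-groups with nonzero Bogomolov multiplier. To the best of our knowledge, it has remained open whether the conjecture holds for pattern groups. Our first goal is to answer this question.

\begin{thm}\label{t:pattern}
For every $q$ there exist $m\geq1$ and a permutation matrix $w\in GL_m(F)$ such that the pattern algebra $\fn_m\cap w\fn_mw^{-1}$ is not good.
\end{thm}

The theorem has a consequence for $U_n(q)$ itself. A.A.~Kirillov \cite{Kir} proposed an orbit method for this group, including a formula for its characters. The formula is false for $U_{13}(2)$ by \cite{IK}, and E.~Marberg \cite{Mar} constructed counterexamples in every characteristic. These results concern character \emph{values}, and they leave room for a correspondence between orbits and characters that has the expected degrees and restrictions. We show that there is none.

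For $1\leq j<n$ let $I_j\subset\fn_n$ be spanned by the matrix units $e_{xy}$ with $x\leq j<y$. Then $I_j^2=0$, and $1+I_j$ is an abelian normal subgroup of $U_n(q)$.

\begin{cor}\label{c:Un}
For every $q$ and all sufficiently large $n$, there is no bijection $\cO\mapsto\chi_\cO$ from the coadjoint orbits to the irreducible characters of $U_n(q)$ such that
\begin{enumerate}[$($a$)$]
\item $\chi_\cO(1)=|\cO|^{1/2}$;
\item for all $j$ and all $f\in\cO$, the restriction of $\chi_\cO$ to $1+I_j$ contains the character $1+x\mapsto\psi(f(x))$.
\end{enumerate}
\end{cor}

We do not decide whether a bijection satisfying (a) alone exists for all $n$; see \S\ref{ss:final}.

Our second goal is to find the exact nilpotence class at which the conjecture breaks down.

\begin{thm}\label{t:threshold}
\begin{enumerate}[$($a$)$]
\item Every algebra $A$ with $A^{2p}=0$ is good.
\item Let $A$ be the algebra with generators $a,b,c,d$, subject to the relations $[a,b]+[c,d]=0$ and $A^{2p+1}=0$. Then $1+A$ has fewer linear characters than it has one-point coadjoint orbits. In particular, $A$ is not good.
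\end{enumerate}
\end{thm}

The discrepancy in (b) has the opposite sign to that in \cite{GJJ}, where there are too many linear characters.

Our approach comes from M.~Boyarchenko's proof of Gutkin's conjecture \cite{Boy}. There, following Z.~Halasi \cite{Hal}, relations among commutators in $1+A$ are proved in a free nilpotent algebra over a ring of characteristic $0$ and then specialized. They are used to descend to the stabilizer of a character of an ideal, which is again of the form $1+B$. We apply the first device to a product of $g$ commutators, and obtain Theorem \ref{t:threshold}. The descent, carried out for characters and orbits simultaneously, then transports the counterexample into a pattern group.

Halasi and P.P.~P\'alfy \cite{HP}, and I.~Pak and A.~Soffer \cite{PS}, encoded complicated counting problems in pattern groups in their work on class numbers. The difficulty with such encodings is that the desired term is one summand among many, and the others might cancel it. Proposition \ref{p:ranks} is our tool for isolating it.

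Section \ref{s:counting} collects standard counting formulas. Theorem \ref{t:threshold} is proved in Section \ref{s:free}. Section \ref{s:ranks}, which is independent of Section \ref{s:free}, contains Proposition \ref{p:ranks}. Theorem \ref{t:pattern} and Corollary \ref{c:Un} are proved in Section \ref{s:proof}.

\section{Some counting formulas}\label{s:counting}

\subsection{Notation}
We write $(h,h')=hh'h^{-1}h'^{-1}$ in a group and $[x,y]=xy-yx$ in a ring. The symbol $\bE$ denotes an average over a finite set.

Let $A$ be an algebra and $G=1+A$, viewed inside $F\oplus A$. By the theorem of Isaacs \cite{Isa95}, every $\chi\in\Irr(G)$ has degree $q^{e(\chi)}$ for an integer $e(\chi)$. The stabilizer of $f\in A^*$ is $1+A_f$, where $A_f$ is the radical of the alternating form $f([x,y])$. So the orbit $\cO$ of $f$ has $q^{2e(\cO)}$ elements, where $2e(\cO)$ is the rank of this form.

\subsection{Saturated sets}\label{ss:saturated}
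We recall a construction from the theory of supercharacters \cite{DI}. Call $\Omega\subset A^*$ \emph{saturated} if it is stable under the maps $f\mapsto\bigl(x\mapsto f(hxh')\bigr)$ for $h,h'\in G$.

The functions $\psi_f(1+x)=\psi(f(x))$, $f\in A^*$, form an orthonormal basis of the space of functions on $G$. If $\Omega$ is saturated, the span of the $\psi_f$ with $f\in\Omega$ is stable under left and right translations. It is therefore spanned by the matrix coefficients of a set of irreducible representations, whose characters form a set $\Irr(\Omega)$. Computing the kernel of the orthogonal projection onto this span in two ways gives
\begin{equation}\label{e:super}
\sum_{\chi\in\Irr(\Omega)}\chi(1)\chi=\sum_{f\in\Omega}\psi_f.
\end{equation}
A partition of $A^*$ into saturated sets yields a partition of $\Irr(G)$. If $J\subset A$ is an ideal with $J^2=0$ and $\chi\in\Irr(\Omega)$, then by \eqref{e:super} every constituent of $\chi|_{1+J}$ is the restriction of some $\psi_f$ with $f\in\Omega$.

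Define
\[
\Delta(A,\Omega)=\sum_{\chi\in\Irr(\Omega)}t^{e(\chi)}-\sum_{\cO\subset\Omega}t^{e(\cO)}\in\bZ[t],
\qquad \Delta(A)=\Delta(A,A^*).
\]
This polynomial is additive in $\Omega$, and $A$ is good if and only if $\Delta(A)=0$.

\subsection{Products of commutators}
For $g\geq1$ consider the following series in noncommuting variables $a_1,b_1,\dots,a_g,b_g$:
\[
P_g=\prod_{i=1}^g(1+a_i,1+b_i)-1,\qquad \omega_g=\sum_{i=1}^g[a_i,b_i].
\]

\begin{lem}\label{l:frobenius}
The value of $\Delta(A,\Omega)$ at $t=q^{2-2g}$ is
\[
\sum_{f\in\Omega}\bE_\bx\bigl[\psi(f(P_g(\bx)))-\psi(f(\omega_g(\bx)))\bigr],
\]
where $\bx$ runs over all $2g$-tuples of elements of $A$. In particular, $A$ is good if for every $g$ the equations $P_g=0$ and $\omega_g=0$ have equally many solutions in $A$.
\end{lem}

\begin{proof}
By Frobenius' formula, the average of $\chi(1+P_g(\bx))$ is $\chi(1)^{1-2g}$. The average of $\psi(f(\omega_g(\bx)))$ is $(|A_f|/|A|)^g=|\cO|^{-g}$, where $\cO$ is the orbit of $f$. Together with \eqref{e:super} this gives the formula. The last assertion follows because a polynomial with infinitely many roots is zero.
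\end{proof}

\subsection{Descent to a stabilizer}
Suppose that $A=B\oplus I$, where $B$ is a subalgebra and $I$ is an ideal with $I^2=0$. For $\lambda\in I^*$ put
\[
B_\lambda=\{b\in B\mid\lambda([b,I])=0\}.
\]
This is a subalgebra, since $[bb',x]=[b,b'x]+[b',xb]$. The stabilizer of $\lambda$ under conjugation by $1+B$ is $1+B_\lambda$.

\begin{lem}\label{l:descent}
Let $\Sigma\subset I^*$ be stable under left and right multiplication by $1+B$, and let $\Omega=\{f\in A^*\mid f|_I\in\Sigma\}$. Then $\Omega$ is saturated, $\Irr(\Omega)$ consists of the characters lying over some $\psi\circ\lambda$ with $\lambda\in\Sigma$, and
\[
\Delta(A,\Omega)=\sum_{\lambda\in\Sigma}(t/q)^{\dim B-\dim B_\lambda}\,\Delta(B_\lambda).
\]
\end{lem}

\begin{proof}
The set $\Omega$ is saturated because $I^2=0$. The description of $\Irr(\Omega)$ follows from \S\ref{ss:saturated}, applied to $\Omega$ and to its complement.

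Fix $\lambda\in\Sigma$ and put $c=\dim B-\dim B_\lambda$. The conjugation orbit of $\lambda$ has $q^c$ elements. By Clifford theory for the semidirect product $(1+B)\ltimes(1+I)$, the irreducible characters lying over $\psi\circ\lambda$ correspond bijectively to those of $1+B_\lambda$, and degrees are multiplied by $q^c$.

The coadjoint orbits lying over the orbit of $\lambda$ correspond to the orbits of $(1+B_\lambda)(1+I)$ on $\{f\mid f|_I=\lambda\}\cong B^*$. The group $1+I$ acts on $B^*$ through translations by the functionals $b\mapsto\lambda([x,b])$, $x\in I$. These functionals form the annihilator of $B_\lambda$, which has $q^c$ elements. Hence the orbits in question correspond to the coadjoint orbits of $1+B_\lambda$, and sizes are multiplied by $q^{2c}$.

Thus the orbit of $\lambda$ contributes $t^c\Delta(B_\lambda)$, as required.
\end{proof}

\section{Commutators in free nilpotent algebras}\label{s:free}

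\subsection{A normal form}
Fix $g\geq1$. Let $T=\bigoplus_{d=1}^{2p}T_d$ be the free associative $\bZ_{(p)}$-algebra without unit on $a_1,b_1,\dots,a_g,b_g$, truncated so that $T^{2p+1}=0$. Write $P=P_g$ and $\omega=\omega_g$ for the corresponding elements of $T$. Then $P\equiv\omega \pmod{T^3}$. Put
\[
\ell(X)=\sum_{j=1}^{p-1}(-1)^{j-1}X^j/j .
\]

\begin{prop}\label{p:normal}
There exist an automorphism $\sigma$ of $T$, congruent to the identity modulo $T^2$, and an element $\tau\in T_{2p}$ such that
\[
\ell(P)=\sigma(\omega)+\tau,\qquad p\tau\equiv(-1)^p\omega^p\pmod{[T,T]}.
\]
\end{prop}

The successive approximation in the proof is the one used to construct symplectic expansions of surface groups in characteristic $0$; compare \cite{Mas}.

\begin{proof}
The module $T/[T,T]$ is free, with a basis formed by the words up to cyclic rotation. Hence $[T_\bQ,T_\bQ]\cap T=[T,T]$, where $T_\bQ=T\otimes\bQ$.

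Since $1+P$ is a product of commutators, the Campbell--Hausdorff formula gives $\log(1+P)\in[T_\bQ,T_\bQ]$. As $P^p=\omega^p$ and $P^{p+1}=0$, we have
\[
\log(1+P)=\ell(P)+(-1)^{p-1}\omega^p/p.
\]
Let $\tau$ be the component of $\ell(P)$ of degree $2p$. Comparing homogeneous components, we obtain the congruence for $p\tau$. We also find that $y=\ell(P)-\tau$ lies in $[T,T]$, and $y\equiv\omega\pmod{T^3}$.

It remains to write $y$ as $\sigma(\omega)$. Suppose that $\sigma$ is an endomorphism, congruent to the identity modulo $T^2$, with $y-\sigma(\omega)\in T^d$ for some $d\geq3$. The identity will do for $d=3$. The component of $y-\sigma(\omega)$ of degree $d$ lies in $[T,T]$. By repeated use of $[xx',z]=[x,x'z]+[x',zx]$, it can be written as
\[
\sum_i\bigl([u_i,b_i]+[a_i,v_i]\bigr),\qquad u_i,v_i\in T_{d-1}.
\]
Adding $u_i$ to $\sigma(a_i)$ and $v_i$ to $\sigma(b_i)$ achieves $y-\sigma(\omega)\in T^{d+1}$. After finitely many steps $y=\sigma(\omega)$. Since $T$ is nilpotent, $\sigma$ is an automorphism.
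\end{proof}

\subsection{Proof of Theorem \ref{t:threshold}(a)}
Let $A^{2p}=0$. The $2g$-tuples in $A$ are the same as the homomorphisms $\varphi:T\to A$, and every such $\varphi$ kills $\tau$. For $x\in A$ we have $\ell(x)\in x(1+A)$. Therefore $\varphi(P)=0$ if and only if $\varphi(\ell(P))=0$, that is, if and only if $(\varphi\circ\sigma)(\omega)=0$. The map $\varphi\mapsto\varphi\circ\sigma$ is a bijection, so Lemma \ref{l:frobenius} applies. \qed

\subsection{A trace}
From now on $g=2$, and the generators are called $a,b,c,d$, so that $\omega=[a,b]+[c,d]$. The next lemma says that the class of $\omega^p/p$ survives modulo $p$, commutators and $\omega$. This is a case of the torsion in the Hochschild homology of preprojective algebras determined by T.~Schedler \cite{Sch}. We include a direct proof.

\begin{lem}\label{l:trace}
There is a linear map $\phi:T_{2p}\to\bZ_{(p)}$, vanishing on $[T,T]\cap T_{2p}$, such that $\phi(\omega^p)=-p$ and $\phi(\omega T_{2p-2})\subset p\bZ_{(p)}$.
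\end{lem}

\begin{proof}
Let $S=\bZ_{(p)}\langle a,b\rangle$ and $u=ab-ba\in S$. Let $\phi_0$ be the functional on $S$ that equals $1$ on the cyclic rotations of the word $(ab)^{p-1}ba$, and $0$ on all other words. It vanishes on commutators.

The words occurring in $u^p$ are concatenations of $p$ blocks $ab$ or $ba$. In such a word a repeated letter must straddle two blocks. So the rotations of $(ab)^{p-1}ba$ that occur are the $p$ words having exactly one block $ba$. Each has coefficient $-1$, whence $\phi_0(u^p)=-p$.

Map the free algebra on $a,b,c,d$ to the ring of $p\times p$ matrices over $S$ by
\[
\theta(a)=ae_{11},\quad\theta(b)=be_{11},\quad
\theta(c)=\sum_{j<p}e_{j,j+1},\quad\theta(d)=-u\sum_{j<p}e_{j+1,j}.
\]
Then $\theta(\omega)=ue_{pp}$. For a word $y$ of length $2p$ put $\phi(y)=\phi_0(\tr\theta(y))$. This is invariant under rotation of $y$, and $\phi(\omega^p)=\phi_0(u^p)=-p$.

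Let $y$ be a word of length $2p-2$. Passing from the index $p$ to the index $1$ and back takes $2p-2$ letters $c,d$. Hence $\theta(y)_{pp}=0$ unless $y$ consists of $p-1$ letters $c$ and $p-1$ letters $d$. In all cases $\theta(y)_{pp}\in\bZ u^{p-1}$, so $\phi(\omega y)\in\bZ\,\phi_0(u^p)=p\bZ$.
\end{proof}

\subsection{Proof of Theorem \ref{t:threshold}(b)}
We have $A=(T/(\omega))\otimes F$. This algebra is graded, with components $A_d$. Let $\pi:T\to A$ be the natural map, and put $G=1+A$.

By Lemma \ref{l:trace}, $\phi$ induces a functional $A_{2p}\to F$ that kills commutators. By Proposition \ref{p:normal}, $\phi(\tau)=\pm1$. Hence $\pi(\tau)\notin[A,A]$.

On the other hand, put $x=\pi(\sigma^{-1}(P))$, so that $1+x\in(G,G)$. Since $\sigma$ fixes $T_{2p}$, we have $\ell(x)=\pi(\omega+\tau)=\pi(\tau)$. This element is annihilated by $A$, and $x\in\ell(x)(1+A)$. So $x=\pi(\tau)$.

Let $C_d\subset A_d$ be the image of $(G,G)\cap(1+A^d)$ in $(1+A^d)/(1+A^{d+1})\cong A_d$. Then $|(G,G)|=\prod_d|C_d|$. For homogeneous $y,z$, the commutator $(1+y,1+z)$ equals $1+[y,z]$ up to terms of higher degree. Thus $C_d\supset[A,A]\cap A_d$. The inclusion is strict for $d=2p$, because $\pi(\tau)\in C_{2p}$. Therefore
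\[
|G/(G,G)|<|A/[A,A]|.
\]
The left side counts linear characters, and the right side counts one-point orbits. \qed

\section{Ranks in pattern groups}\label{s:ranks}

\subsection{Posets and windows}
For a finite poset $R$, let $A(R)$ be the algebra spanned by the matrix units $e_{xy}$ with $x<y$ in $R$. These are exactly the pattern algebras. We call $R$ good if $A(R)$ is good.

A \emph{window} in $R$ is a pair $(D,U)$, where $D$ is downward closed, $U$ is upward closed, and $x<y$ for all $x\in D$ and $y\in U$. The units $e_{xy}$ with $x\in D$, $y\in U$ span an ideal with square zero. The \emph{rank} of $f\in A(R)^*$ on the window is the rank of the matrix $(f(e_{xy}))_{x\in D,\,y\in U}$. Multiplication by $1+A(R)$ on either side changes this matrix by invertible row or column operations. So prescribing the ranks on some windows defines a saturated set.

\subsection{Separation of ranks}
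Let $Z$ be a subset of a finite poset $R$. For a family $\bN=(N_z)_{z\in Z}$ of integers $N_z\geq0$, let $R_\bN$ be obtained from $R$ by replacing each $z\in Z$ with $N_z$ mutually incomparable copies. In particular $R_{\mathbf 0}=R\setminus Z$.

Each $z\in Z$ determines a window in $R_\bN$, even if $N_z=0$. It consists of the elements below $z$ and the elements above $z$, where copies are compared as their originals are in $R$. Write $\rk_z(f)$ for the rank of $f$ on this window.

\begin{prop}\label{p:ranks}
Suppose that $R_\bN$ is good for every $\bN$. Then for all integers $(r_z)_{z\in Z}$,
\[
\Delta\bigl(A(R_{\mathbf 0}),\ \{f\mid\rk_z(f)=r_z\text{ for all }z\in Z\}\bigr)=0 .
\]
\end{prop}

\begin{proof}
We prove the following statement by induction on a subset $Y\subset Z$: if $\bN$ vanishes on $Y$, then for all $(r_y)_{y\in Y}$,
\begin{equation}\label{e:induction}
\Delta\bigl(A(R_\bN),\ \{f\mid\rk_y(f)=r_y\text{ for all }y\in Y\}\bigr)=0.
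\end{equation}
For $Y=\varnothing$ this is the hypothesis, and for $Y=Z$ it is the conclusion.

Assume the statement for $Y$, and take $z\in Z\setminus Y$. Fix the $r_y$ and all entries of $\bN$ other than $N=N_z$. Write $A_N=A(R_\bN)$, and let $(D,U)$ be the window of $z$. Then
\[
A_N=A_0\oplus V^{\oplus N}\oplus W^{\oplus N},\qquad V=F^D,\quad W=F^U,
\]
where the $j$-th copies of $V$ and $W$ are the column and the row of the $j$-th copy of $z$. Let $J\subset A_0$ be the ideal of the window $(D,U)$.

Let $\Omega_{N,r}\subset A_N^*$ be defined by the conditions $\rk_y=r_y$ for $y\in Y$ and $\rk_z=r$. Put $\delta_r(N)=\Delta(A_N,\Omega_{N,r})$. We know that $\sum_r\delta_r(N)=0$ for every $N$, and we must show that $\delta_r(0)=0$ for every $r$.

\smallskip
\emph{Step 1: $\delta_r(N)=0$ for $N>\dim A_0$.}
It suffices to show that all exponents of $t$ in $\delta_r(N)$ lie in the interval $[rN,\,rN+\dim A_0]$, since these intervals are disjoint for $N>\dim A_0$.

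If $f\in\Omega_{N,r}$, the form $f([\cdot,\cdot])$ has rank $2rN$ on the subspace $V^{\oplus N}\oplus W^{\oplus N}$, which has codimension $\dim A_0$. This gives the bound for orbits.

For characters, consider the subgroup $H=1+(J\oplus V^{\oplus N}\oplus W^{\oplus N})$, of index at most $|A_0|$. The group $1+J$ is central in $H$, with abelian quotient $V^{\oplus N}\oplus W^{\oplus N}$. Let $\chi\in\Irr(\Omega_{N,r})$, and let $\eta$ be an irreducible constituent of $\chi|_H$. By \S\ref{ss:saturated}, $1+J$ acts in $\eta$ through $\psi_f$ for some $f\in\Omega_{N,r}$. The resulting commutator pairing on $H/(1+J)$ is $\psi(f([\cdot,\cdot]))$, so $\eta(1)=q^{rN}$. Finally, $\eta(1)\leq\chi(1)\leq|A_0|\,\eta(1)$.

\smallskip
\emph{Step 2: for each $g\geq1$, the value of $\delta_r(N)$ at $t=q^{2-2g}$ is given, for all $N\geq0$, by a finite sum $\sum_i c_i\xi_i^N$ with $c_i,\xi_i$ independent of $N$ and $\xi_i>0$.}
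Write $f\in A_N^*$ as $(f_0,\mu_1,\dots,\mu_N,\nu_1,\dots,\nu_N)$ with $f_0\in A_0^*$, $\mu_j\in V^*$ and $\nu_j\in W^*$.

The matrix defining $\rk_z(f)$ involves only $f_0$. So does the matrix defining $\rk_y(f)$ if $y$ is incomparable with $z$. If $y>z$, that matrix has additional rows, which are restrictions of the $\nu_j$. If $y<z$, it has additional columns, which are restrictions of the $\mu_j$. Hence membership in $\Omega_{N,r}$ depends only on $f_0$, the span of the $\mu_j$ and the span of the $\nu_j$, in a way independent of $N$.

By M\"obius inversion on pairs of subspaces $M\subset V^*$, $M'\subset W^*$, the indicator function of $\Omega_{N,r}$ can be written as
\[
\sum_{M,M'}c(f_0,M,M')\prod_{j=1}^N\mathbf 1[\mu_j\in M,\ \nu_j\in M'],
\]
with coefficients independent of $N$.

Let $Q$ be $P_g$ or $\omega_g$. Decompose a $2g$-tuple $\bx$ in $A_N$ into a tuple $\bx_0$ in $A_0$ and tuples $\bv_j$ in $V$ and $\bw_j$ in $W$. A chain in $R_\bN$ contains at most one copy of $z$. Consequently
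\[
f(Q(\bx))=f_0(Q(\bx_0))+\sum_{j=1}^N\Bigl(\mu_j(\alpha(\bv_j))+\nu_j(\beta(\bw_j))+f_0(\gamma(\bv_j,\bw_j))\Bigr).
\]
Here $\alpha$ and $\beta$ are linear maps with values in $V$ and $W$, and $\gamma$ is a bilinear map with values in $J$. They depend only on $Q$ and $\bx_0$. It follows that
\[
\sum_{f\in\Omega_{N,r}}\bE_\bx\,\psi(f(Q(\bx)))
=\sum_{f_0,M,M'}c(f_0,M,M')\ \bE_{\bx_0}\bigl[\psi(f_0(Q(\bx_0)))\,\xi^N\bigr],
\]
where
\[
\xi=\sum_{\mu\in M,\ \nu\in M'}\bE_{\bv,\bw}\,\psi\bigl(\mu(\alpha(\bv))+\nu(\beta(\bw))+f_0(\gamma(\bv,\bw))\bigr).
\]
Summing over $\mu$ and $\nu$ confines $\bv$ and $\bw$ to linear subspaces. Thus $\xi$ is a positive multiple of the average of $\psi$ composed with a bilinear form, and such an average is positive. Step 2 now follows from Lemma \ref{l:frobenius}.

\smallskip
A sum $\sum_ic_i\xi_i^N$ with all $\xi_i\neq0$ that vanishes for large $N$ also vanishes for $N=0$. So the polynomial $\delta_r(0)$ vanishes at $q^{2-2g}$ for every $g$, and is therefore zero. This is \eqref{e:induction} for $Y\cup\{z\}$.
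\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\subsection{Setup}\label{ss:setup}
Let $X$ and $X'$ be finite posets, and let $R_{\mathbf 0}$ be their union, with every element of $X$ placed below every element of $X'$. Then $A(R_{\mathbf 0})=B\oplus I$, where $B=A(X)\times A(X')$ and $I$ is the space of all matrices with rows $X$ and columns $X'$.

Write $\lambda\in I^*$ as $\lambda(x)=\tr(\Lambda x)$, where the matrix $\Lambda$ has rows $X'$ and columns $X$. The stabilizer algebra is
\[
B_\Lambda=\{(b,b')\in A(X)\times A(X')\mid\Lambda b=b'\Lambda\}.
\]
In this section we only use windows $(D,U)$ with $D\subset X$ and $U\subset X'$. The rank on such a window is the rank of the submatrix of $\Lambda$ with rows $U$ and columns $D$.

\begin{lem}\label{l:isolate}
Let $R=R_{\mathbf 0}\sqcup Z$ be a poset such that the elements of $Z$ determine windows of this kind in $R_{\mathbf 0}$, and suppose that every $R_\bN$ is good. Let $\Lambda^0$ be a matrix, and suppose that $B_\Lambda$ is isomorphic to one fixed algebra $A$ for every $\Lambda$ having the same ranks as $\Lambda^0$ on these windows. Then $A$ is good.
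\end{lem}

\begin{proof}
Let $\Sigma\ni\Lambda^0$ be the set of such $\Lambda$. Proposition \ref{p:ranks} and Lemma \ref{l:descent} give $|\Sigma|\,(t/q)^{\dim B-\dim A}\,\Delta(A)=0$.
\end{proof}

\subsection{Key construction}
A poset has \emph{dimension} at most $d$ if its order is an intersection of $d$ linear orders. Every finite poset has finite dimension. The algebras of the posets of dimension at most $2$ are, up to isomorphism, the algebras $\fn_m\cap w\fn_mw^{-1}$.

\begin{prop}\label{p:dimension}
Let $d\geq2$. If all posets of dimension at most $d$ are good, then so are all posets of dimension at most $d+1$.
\end{prop}

\begin{proof}
Let $L_1,\dots,L_d,L$ be linear orders on a finite set. Let $X$ be this set with the order $L_1\cap\dots\cap L_d$, and let $X'$ be a second copy of it with the order $L$. We must show that $A(X)\cap A(L)$ is good.

The order of $R_{\mathbf 0}$ is the intersection of the linear orders $\widetilde L_i$ that list $X$ according to $L_i$ and then $X'$ according to $L$. For each $i$, each initial segment $D$ of $L_i$ and each final segment $U$ of $X'$, introduce a new element $z$. Insert it in $\widetilde L_i$ between $D$ and its complement. Insert it in each of the other orders between $U$ and its complement. Ties among new elements are broken arbitrarily.

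Let $R$ be the intersection of the extended orders. Since $d\geq2$, the window of $z$ in $R_{\mathbf 0}$ is $(D,U)$. Each $R_\bN$ has dimension at most $d$: list the copies of $z$ consecutively, in one direction in the first order and in the opposite direction in the others. So each $R_\bN$ is good.

Take $\Lambda^0=1$, and let $\Lambda$ have the same ranks on all these windows. In particular $\Lambda$ is invertible. Write $\bB_L$ for the group of invertible matrices that are upper-triangular with respect to $L$. By the description of Bruhat cells in terms of ranks of corner submatrices,
\[
\Lambda\in\bB_L\bB_{L_i}=\bB_L\cdot\bigl(1+A(L_i\cap L^{\rm op})\bigr)\qquad(1\leq i\leq d).
\]
A factorization $\Lambda=hu$ with $h\in\bB_L$ and $u\in1+A(L^{\rm op})$ is unique. Therefore $u\in1+A(L_i)$ for every $i$, that is, $u\in1+A(X)$. As $h$ normalizes $A(L)$ and $u$ normalizes $A(X)$, we obtain
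\[
B_\Lambda\cong\{b\in A(X)\mid ubu^{-1}\in A(L)\}\cong A(X)\cap A(L).
\]
Now apply Lemma \ref{l:isolate}.
\end{proof}

\subsection{Key auxiliary result}
The next proof is a matrix version of von Staudt's coordinatization of a projective plane.

\begin{prop}\label{p:universal}
If all finite posets are good, then every algebra $A$ that is defined over $\bF_p$ is good.
\end{prop}

\begin{proof}
Let $A=\bar A\otimes_{\bF_p}F$. Put $\bar J=\bar A^{\rm op}$ and $\bar E=\bF_p\oplus\bar J$, and let $J\subset E$ be their extensions of scalars to $F$. Choose a basis $e_1,\dots,e_m$ of $\bar E$ such that each $\bar J^i$ is spanned by $e_1,\dots,e_{m_i}$. Identify $x\in\bar E$ with the $m\times m$ matrix of left multiplication by $x$.

Let $\Lambda^0$ be the block matrix with three block rows whose block columns are
\[
C(x,y)=\begin{pmatrix}1\\x\\y\end{pmatrix}\quad(x,y\in\bar E),\qquad
C(z)=\begin{pmatrix}0\\1\\z\end{pmatrix}\quad(z\in\bar E).
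\]
Let $X$ be a disjoint union of $m$-element chains, one for each block column, and let $X'$ be a disjoint union of three such chains. For every window $(D,U)$ adjoin an element lying above $D$ and below $U$. By Lemma \ref{l:isolate}, it suffices to show that $B_\Lambda\cong A$ whenever $\Lambda$ has the same ranks as $\Lambda^0$ on all windows.

A window may use any set of whole block rows and block columns, and also any lower left corner of a single block. Hence a block of $\Lambda$ is zero where $\Lambda^0$ has $0$, and is invertible and upper-triangular where $\Lambda^0$ has $1$.

Multiplying a block row on the left, or a block column on the right, by an invertible upper-triangular matrix changes neither the ranks nor the isomorphism class of $B_\Lambda$. We use this to arrange, in turn, that the first block of each column $C(x,y)$ of $\Lambda$ is $1$, that all blocks of $C(1,1)$ are $1$, and that the second block of each $C(z)$ is $1$.

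The columns $C(x,y)$ and $C(x,y')$ together have rank $m$ in the first two block rows. So the second block of $C(x,y)$ is a matrix $\alpha(x)$ depending only on $x$. Likewise its third block is a matrix $\beta(y)$ depending only on $y$. Both $\alpha$ and $\beta$ send $0$ to $0$ and $1$ to $1$. Let $\gamma(z)$ be the third block of $C(z)$.

The three columns $C(x,y+zx)$, $C(0,y)$ and $C(z)$ have rank $2m$ in $\Lambda^0$, and hence in $\Lambda$. This means that
\[
\beta(y+zx)=\beta(y)+\gamma(z)\alpha(x).
\]
Taking $y=0$, $x=1$ gives $\gamma=\beta$. Taking $y=0$, $z=1$ then gives $\alpha=\beta$. So $\alpha$ is a unital ring homomorphism, and it makes $M=F^m$ a left $E$-module. The equation $\Lambda b=b'\Lambda$ forces all components of $b$ and $b'$ to be equal. Thus
\[
B_\Lambda\cong\operatorname{End}_E(M)\cap\fn_m.
\]

We claim that $J^iM$ is the span $F^{m_i}$ of the first $m_i$ coordinate vectors. For each $j$, the rows of $\alpha(x)$ with index at least $j$ have the same rank as the corresponding rows of $x$. If $x\in\bar J^i$, the rows of $x$ with index greater than $m_i$ vanish, so $\alpha(x)M\subset F^{m_i}$. If $j\leq m_i$, the image of left multiplication by $e_j\in\bar J^i$ contains $e_j$. So the image of $\alpha(e_j)$ also contains a vector whose last nonzero coordinate is the $j$-th. This proves the claim.

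In particular $\dim M/JM=1$. Hence $M$ is cyclic, and $M\cong E$ because the dimensions agree. Therefore $\operatorname{End}_E(M)\cong E^{\rm op}=F\oplus A$, and its nilpotent elements form the algebra $A$. Each of them maps $J^iM$ into $J^{i+1}M$, and so lies in $\fn_m$ by the claim. We conclude that $B_\Lambda\cong A$.
\end{proof}

\subsection{Proof of Theorem \ref{t:pattern}}
Suppose that all the algebras $\fn_m\cap w\fn_mw^{-1}$ are good. By Proposition \ref{p:dimension} and induction, all finite posets are good. By Proposition \ref{p:universal}, so is every algebra defined over $\bF_p$. This contradicts Theorem \ref{t:threshold}(b). \qed

\subsection{Proof of Corollary \ref{c:Un}}
Take $m$ and $w$ as in Theorem \ref{t:pattern}. Let $n\geq2m$, and suppose that a bijection satisfying (a) and (b) exists. By Clifford's theorem, the constituents of $\chi_\cO$ on $1+I_j$ are exactly the restrictions of the $\psi_f$ with $f\in\cO$.

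Let $K=\sum_{j\geq2m}I_j$, so that $\fn_n/K=\fn_{2m}$. The group $1+K$ is generated by the $1+I_j$ with $j\geq2m$. Hence $\chi_\cO$ is trivial on $1+K$ if and only if $\cO$ annihilates $K$. The bijection therefore induces one for $U_{2m}(q)$ with the same properties, and we may assume that $n=2m$.

We are now in the situation of \S\ref{ss:setup}, with $X$ and $X'$ chains of $m$ elements and $I=I_m$. Let $\Sigma$ be the orbit of $\Lambda=w^{-1}$, and let $\Omega$ be as in Lemma \ref{l:descent}. By (b), the bijection matches the orbits in $\Omega$ with $\Irr(\Omega)$. So $\Delta(\fn_{2m},\Omega)=0$ by (a). But $B_\Lambda\cong\fn_m\cap w\fn_mw^{-1}$, so Lemma \ref{l:descent} shows that $\Delta(\fn_{2m},\Omega)$ is a power of $t$ times $\Delta(\fn_m\cap w\fn_mw^{-1})\neq0$. This is a contradiction. \qed

\subsection{Final remarks}\label{ss:final}
The conjecture also fails for some right ideal of some $\fn_n$ spanned by matrix units. To see this, run the proof of Proposition \ref{p:dimension} with $d=1$, defining $R$ differently. Represent the elements of $X$ and $X'$ by the points $1,\dots,2m$ of the real line, and the window $(D,U)$ by the interval $[\,|D|+\frac12,\ 2m-|U|+\frac12\,]$. Put one element below another if it lies entirely to its left. When the elements of $R_\bN$ are listed by left endpoint, $A(R_\bN)$ is a right ideal of the algebra of strictly upper-triangular matrices. If all such ideals were good, all posets of dimension at most $2$ would be good, contrary to Theorem \ref{t:pattern}.

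The proof does not identify the permutation $w$, and the values of $m$ it involves are very large.

Finally, the algebras $\fn_n$ correspond to the posets of dimension $1$, whereas Proposition \ref{p:dimension} starts in dimension $2$. We have shown that for large $n$ some saturated set $\Omega$ has $\Delta(\fn_n,\Omega)\neq0$. We do not know whether such terms can always cancel in the total $\Delta(\fn_n)$. So the purely numerical form of the conjecture for $U_n(q)$ is not settled here.

\end{document}
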